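\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Optimal Scaling for the Two-State Problem]{On the Optimal Scaling of the Two-State Problem for Arbitrary Homogeneous Linear Differential Operators}
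\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we determine the scaling law of the singularly perturbed two-state problem with Dirichlet data for every homogeneous, linear differential operator with constant coefficients, in every dimension and on every bounded Lipschitz domain. No rank condition is imposed. The upper and lower bounds match up to a constant factor and are of the order $\epsilon^{2\gamma/(2\gamma+1)}$, where the rational number $\gamma$ is read off from the symbol. For compatible wells and operators of constant rank, $\gamma$ is the largest multiplicity of a real zero of the symbol applied to the difference of the wells. In general, in each dimension $d\geq3$, the exponents produced by compatible data and operators of order $k$ are exactly the rational numbers in $[0,\frac{2k}{2k+1}]$. For incompatible data the same law governs the excess over the relaxed energy, unless all lamination directions are equally good.
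\end{abstract}

\maketitle

\section{Introduction}

Many patterns in materials result from the competition of two energies: a bulk energy, which under a differential constraint favours a fine mixture of two states, and an interfacial energy, which penalizes it. Twinning in shape-memory alloys \cite{BJ87,KM92,KM94,CC15}, domain branching in ferromagnets \cite{CKO99} and optimal design \cite{KW14} are instances of this mechanism, each with its own constraint. Rai\c{t}\u{a}, R\"uland and Tissot \cite{RRT23} proposed to treat a general constraint $\A(D)u=0$ and to ask how the scaling of the minimal energy is encoded in the operator $\A(D)$. In this article we answer this question for all homogeneous operators with constant coefficients.

\subsection{On scaling laws for the $\A$-free two-state problem}

Let us first recall what is known. We denote the weight of the surface energy by $\epsilon$.

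For the gradient and two compatible wells, the minimal energy is of the order $\epsilon^{2/3}$; this goes back to Kohn and M\"uller \cite{KM92,KM94}. Chan and Conti \cite{CC15} found a degenerate situation in elasticity in which the order is $\epsilon^{4/5}$. For general operators, the qualitative rigidity of two incompatible states was proved in \cite{DPPR18}. The quantitative results are the following.
\begin{itemize}
\item In \cite{RRT23} the lower bound $\epsilon^{2/3}$ is shown for all first order operators. It is matched by a construction for the divergence on a cube.
\item In \cite{RRTT24} lower bounds $\epsilon^{2L/(2L+1)}$ are shown for operators of higher order. Here $L$ is a \L ojasiewicz exponent of the symbol, and the compatible directions are assumed to form a finite union of linear spaces. Matching constructions are given for symmetrized derivatives on a square, for special wells and equal volume fractions.
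\item In \cite{PF25} lower bounds for incompatible data are derived for operators of constant rank, building on Kohn's relaxation formula \cite{K91}. They are matched in two dimensions for $\curl$, $\di$ and $\curl\curl$.
\end{itemize}
For linear elasticity on general domains we also refer to \cite{CM26}. All these constructions use the explicit form of the operator. Two questions, both raised in \cite{RRT23,RRTT24}, have thus remained open.
\begin{itemize}
\item \textbf{The exponent.} Which scaling laws occur, and which property of the symbol selects them?
\item \textbf{The construction.} Can one build optimal microstructures which attain Dirichlet data for a general operator? In \cite{RRTT24} this is singled out as a major challenge.
\end{itemize}

\subsection{Formulation of the problem and main results}

Let $d\geq2$ and $k\geq 1$. We consider the operator and its symbol
\begin{align}\label{eq:op}
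\A(D)=\sum_{|\alpha|=k}A_\alpha\p^\alpha,\qquad \AA(\xi)=\sum_{|\alpha|=k}A_\alpha\xi^\alpha,\qquad A_\alpha\in\R^{n'\times n}.
\end{align}
The wave cone and the space of unconstrained values are
\[
\Lambda_\A:=\bigcup_{\xi\neq0}\ker\AA(\xi),\qquad I_\A:=\bigcap_{\xi\neq 0}\ker\AA(\xi).
\]
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $A\neq B\in\R^n$ be the wells and let $F\in\R^n$ be the boundary datum. Following \cite{RRT23}, we set
\begin{align*}
\mathcal D_F&:=\{u\in L^2_{loc}(\R^d;\R^n):\ \A(D)u=0\text{ in }\R^d,\ u=F\text{ in }\R^d\setminus\overline\Omega\},\\
E(\epsilon)&:=\inf_{\chi\in BV(\Omega;\{A,B\})}\ \inf_{u\in\mathcal D_F}\Big(\int_\Omega|u-\chi|^2dx+\epsilon\int_\Omega|\nabla\chi|\Big).
\end{align*}

The cost of laminating $A$ and $B$ in the direction $\xi$, and its least value, are given by
\[
m(\xi):=\dist^2\big(A-B,\ker\AA(\xi)\big),\qquad m_0:=\essinf_{\xi\in\R^d} m(\xi).
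\]
We write $v_\perp$ for the orthogonal projection of $v\in\R^n$ onto $I_\A^\perp$, put $F_\theta:=\theta A+(1-\theta)B$, and define
\[
W(\theta):=|(F-F_\theta)_\perp|^2+m_0\,\theta(1-\theta),\qquad E_*:=|\Omega|\min_{\theta\in[0,1]}W(\theta).
\]
For operators of constant rank, this is the relaxed energy of \cite{K91,PF25}. The quantity which decides the scaling is
\begin{align}\label{eq:omega}
\omega(h)^2:=\inf_{|\nu|=1}\ \esssup_{|\xi-\nu|<h}\big(m(\xi)-m_0\big),\qquad h\in(0,1].
\end{align}
Its meaning is the following. In a bounded domain, a pattern of period $h$ has a direction only up to an uncertainty of the order $h$. The number $\omega(h)^2$ is the smallest cost which is consistent with this uncertainty.

\begin{thm}\label{thm:main}
Let $d\geq2$, let $\A(D)$ be any operator as in \eqref{eq:op}, let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $A,B,F\in\R^n$ with $A\neq B$.
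\begin{itemize}
\item[(i)] \emph{Pure phase:} If $W$ attains its minimum over $[0,1]$ at $0$ or $1$, then $E(\epsilon)=E_*$ for all $\epsilon>0$.
\item[(ii)] \emph{Microstructure:} Assume that we are not in case (i) and that $m$ is not constant almost everywhere. Then there is a rational number $\gamma>0$ with $\omega(h)\sim h^\gamma$, and there are $C,\epsilon_0>0$ such that for $\epsilon\in(0,\epsilon_0)$
\[
C^{-1}\epsilon^{\frac{2\gamma}{2\gamma+1}}\leq E(\epsilon)-E_*\leq C\epsilon^{\frac{2\gamma}{2\gamma+1}}.
\]
\item[(iii)] \emph{No preferred direction:} Assume that we are not in case (i) and that $m$ is constant almost everywhere. Then $E_*>0$, and for every $\alpha<1$ and all small $\epsilon$
\[
C^{-1}\epsilon\leq E(\epsilon)-E_*\leq C_\alpha\epsilon^{\alpha}.
\]
\end{itemize}
\end{thm}

In particular, $E(\epsilon)$ is determined up to a constant factor in all cases. So is the correction $E(\epsilon)-E_*$, except in case (iii), where we only identify its exponent.

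The compatible two-state problem of \cite{RRT23,RRTT24} corresponds to the data
\begin{align}\label{eq:compatible}
A-B\in\Lambda_\A\setminus I_\A,\qquad F=F_\lambda\ \text{ for some }\lambda\in(0,1).
\end{align}
Our second result computes and classifies the exponents. Recall that $\A(D)$ has \emph{constant rank} if the rank of $\AA(\xi)$ is the same for all $\xi\neq0$. By the \emph{multiplicity} of a zero we mean the order of the first non-vanishing derivative.

\begin{thm}\label{thm:exponents}
In the setting of Theorem \ref{thm:main} the following holds.
\begin{itemize}
\item[(i)] If $\A(D)$ has constant rank or if $d=2$, then $m$ agrees almost everywhere with a real analytic function on $\R^d\setminus\{0\}$. If $m$ is not constant, then $\gamma$ is an integer, namely half of the largest multiplicity of a zero of $m-m_0$.
\item[(ii)] Let $\A(D)$ have constant rank and assume \eqref{eq:compatible}. Let $L$ be the largest multiplicity of a zero $\xi\in\R^d\setminus\{0\}$ of $\xi\mapsto\AA(\xi)(A-B)$. Then
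\[
E(\epsilon)\sim\epsilon^{\frac{2L}{2L+1}}.
\]
\item[(iii)] Let $\A(D)$ be any operator of order $k$ and assume \eqref{eq:compatible}. Then $E(\epsilon)\sim\epsilon^\alpha$ for some
\[
\alpha\in\mathbb Q\cap\big[0,\tfrac{2k}{2k+1}\big].
\]
Conversely, for all $d\geq3$ and $k\geq1$, each such $\alpha$ occurs for an operator of order $k$ on $\R^d$.
\end{itemize}
\end{thm}

Let us illustrate these results. The details are given in Section \ref{sec:exponents}.

\begin{example}\label{ex}
\begin{itemize}
\item[(a)] For the first order system $\p_1u_1=\p_2u_2=\p_3u_3$ in $\R^3$, with $A-B=(1,1,0)$ and $F=F_\lambda$, one has $E(\epsilon)\sim\epsilon^{1/2}$. Hence the bound $\epsilon^{2/3}$ of \cite{RRT23} is not always attained. By Theorem \ref{thm:exponents}(ii), it is attained for all first order operators of constant rank.
\item[(b)] Consider the Saint-Venant operator, which annihilates symmetrized derivatives, and identify symmetric tensors with homogeneous polynomials. Then $L$ is the largest multiplicity of a real linear factor of $A-B$. This gives the scaling in all dimensions and for all compatible wells and volume fractions. In particular, all the lower bounds for this operator in \cite{RRTT24} are sharp.
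\item[(c)] Let $\di\di$ act on pairs of symmetric matrix fields in $\R^3$, and let $\AA(\xi)(A-B)=(\xi_1\xi_3,\xi_2^2)$. The general lower bound of \cite{RRTT24} is $\epsilon^{4/5}$, while $E(\epsilon)\sim\epsilon^{2/3}$. Thus, even for constant rank, the scaling is not determined by the \L ojasiewicz exponent.
\end{itemize}
\end{example}

\subsection{Ideas of the proof}

The lower bound starts from the Fourier multiplier estimate of \cite{RRT23}. We write $m-m_0=P/Q^2$ with polynomials $P,Q$ and compare their suprema on balls, in the spirit of H\"ormander's comparison of differential operators \cite[Chapter X]{H83}. It follows that the expensive frequencies fill a fixed proportion of every ball of a fixed radius, and the Logvinenko--Sereda theorem applies. No information on the shape of the zero set of $m-m_0$ is needed.

The main work lies in the upper bound. By means of a potential, it reduces to a scalar problem: one has to find a compactly supported function $\varphi$ such that $Q(\nabla)\varphi$ is, up to a very small error, a two-valued function of controlled perimeter. If the rank is not constant, the best directions may lie within a distance of the order $h$ from the zeros of $Q$, so that $Q(\nabla)$ cannot be inverted perturbatively. We overcome this in three steps.
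\begin{itemize}
\item We write a Kohn--M\"uller type branching pattern as a sum of sawtooth functions of smooth phases. Towards the boundary we tilt it more and more, which moves its normals away from the zeros of $Q$.
\item In each generation of the pattern we invert $Q(\nabla)$ by a geometric optics expansion, as in \cite{L57}. This leaves a small and regular error, which however does not tend to zero with $\epsilon$.
\item We transport this error to later generations and absorb it into their volume fractions. The loss of derivatives is compensated by smoothing, an idea which goes back to Nash \cite{N56}.
\end{itemize}

\subsection{Outline of the article}
Section \ref{sec:not} contains the notation and the classical results which we use. In Section \ref{sec:lower} we analyze the elastic energy and the symbol and prove the lower bounds. Section \ref{sec:upper} is devoted to the construction and completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:exponents} and Example \ref{ex} are treated in Section \ref{sec:exponents}.

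\section{Notation}\label{sec:not}

\begin{itemize}
\item We write $f\lesssim g$ if $f\leq Cg$, and $f\sim g$ if $f\lesssim g\lesssim f$. Constants may depend on $\A(D),A,B,F,\Omega$, but not on $\epsilon$ or $h$. Statements on $E(\epsilon)$ refer to small $\epsilon$.
\item The unitary Fourier transform of $f$ is $\hat f$. For a polynomial $R$, the operator $R(\nabla)$ is obtained by substituting the partial derivatives for the variables. An $O(\cdot)$ term in an identity between polynomials refers to their coefficients.
\item We set $\T:=\R/\Z$. For a function of $(x,\sigma)\in\R^d\times\T$, we denote by $\langle\cdot\rangle$ its average in $\sigma$. We call the function \emph{mean free} if this average vanishes for all $x$.
\item We set $a:=(A-B)_\perp$ and denote by $\Pi(\xi)$ the orthogonal projection onto $\ker\AA(\xi)$. Since $I_\A\subset\ker\AA(\xi)$, we have $\Pi(\xi)a\in I_\A^\perp$ and $m(\xi)=|a-\Pi(\xi)a|^2\leq|a|^2$.
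\end{itemize}
We will use the following three classical facts.
\begin{itemize}
\item[(R)] \emph{Remez inequality} \cite{BG73}. Let $V\subset\R^d$ be a ball or a cube and let $R\neq0$ be a real polynomial of degree at most $\ell$. Then for $s>0$
\[
|\{x\in V:|R(x)|\leq s\sup\nolimits_V|R|\}|\leq C(d)\,s^{1/\ell}|V|.
\]
\item[(LS)] \emph{Logvinenko--Sereda theorem} \cite{LS74,Ko01}. Let $\Sigma\subset\R^d$ be measurable with $|\Sigma\cap B_2(\xi)|\geq c>0$ for all $\xi\in\R^d$. Then every $f\in L^2(\R^d)$ which vanishes outside $\Omega$ satisfies $\|f\|_{L^2}\leq C(d,c,\Omega)\|\hat f\|_{L^2(\Sigma)}$.
\item[(SA)] \emph{Semialgebraic functions} \cite{BCR98}, \cite[Appendix A]{H83}. Sets and functions defined by polynomial inequalities and quantifiers over real variables are semialgebraic. A semialgebraic family of non-empty sets has a semialgebraic selection. A semialgebraic function of $h>0$ either vanishes for all small $h$ or equals $ch^\beta(1+o(1))$ as $h\to0$, with $c\neq0$ and $\beta\in\mathbb Q$.
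\end{itemize}

\section{The Elastic Energy and the Lower Bounds}\label{sec:lower}

\subsection{Elastic energy characterization}
For $w\in L^2(\R^d;\R^n)$ with $\A(D)w=0$ and $f\in L^2(\R^d)$ we set
\[
\E(w,f):=\int_{\R^d}\big(|w-fa|^2-m_0f^2\big)\,dx.
\]
Since $\AA(\xi)\hat w(\xi)=0$ almost everywhere, Plancherel's theorem gives
\begin{align}\label{eq:mult}
\E(w,f)\geq\int_{\R^d}(m(\xi)-m_0)|\hat f(\xi)|^2d\xi\geq0 .
\end{align}
So $\E$ is a non-negative quadratic form on the space of such pairs. We further define
\[
\mathcal W(\Omega):=\{w\in L^2(\R^d;I_\A^\perp):\ \A(D)w=0,\ w=0\text{ in }\R^d\setminus\overline\Omega\}.
\]
The following lemma is a version of computations from \cite{K91,RRT23,PF25}.

\begin{lem}\label{lem:excess}
Theorem \ref{thm:main}(i) holds. In the remaining cases we have $m_0<|a|^2$, the function $W$ has a unique minimizer $\lambda\in(0,1)$, and
\begin{align}\label{eq:excess}
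E(\epsilon)-E_*=\inf_{w,f}\Big(\E(w,f)+\epsilon|A-B|\int_\Omega|\nabla f|\Big).
\end{align}
Here $w\in\mathcal W(\Omega)$, and $f\in BV(\Omega;\{-\lambda,1-\lambda\})$ is extended by zero.
\end{lem}

\begin{proof}
The component of $u$ in $I_\A$ is unconstrained in $\Omega$ and can be taken equal to that of $\chi$. Hence
\[
\inf_{u\in\mathcal D_F}\int_\Omega|u-\chi|^2dx=\inf_{w\in\mathcal W(\Omega)}\int_\Omega|w+(F-\chi)_\perp|^2dx.
\]
For $w\in\mathcal W(\Omega)$ the function $\hat w$ is continuous and $\AA(\xi)\hat w(t\xi)=0$ for all $t>0$. Letting $t\to0$, we get $\hat w(0)\in I_\A\cap I_\A^\perp$, that is $\int w\,dx=0$.

Let $\lambda$ minimize $W$ over $[0,1]$ and write $\chi=F_\lambda+f(A-B)$ in $\Omega$. Then $f^2=\lambda(1-\lambda)+(1-2\lambda)f$ in $\Omega$. Expanding the square, we obtain
\[
\int_\Omega|w+(F-\chi)_\perp|^2dx=\E(w,f)+|\Omega|W(\lambda)+W'(\lambda)\int_\Omega f\,dx.
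\]
If $\lambda\in\{0,1\}$, the first and the last term on the right are non-negative, and both vanish for $w=0$, $f=0$. This proves Theorem \ref{thm:main}(i). If no endpoint is a minimizer, then $W''=2(|a|^2-m_0)>0$ and $W'(\lambda)=0$, which gives \eqref{eq:excess}.
\end{proof}

From now on we assume that we are not in case (i) of Theorem \ref{thm:main}. In case (iii) we then have $m_0>0$, since $m=0$ almost everywhere would force $a=0$. Hence $E_*=|\Omega|W(\lambda)>0$ in that case.

\subsection{A potential and the exponent $\gamma$}
As in \cite{R19}, we obtain a potential by clearing the denominators in $\Pi(\xi)$. We only need it for almost every $\xi$, so that no rank condition enters.

Since $a\neq0$, the symbol is not identically zero. Choose a point at which $\AA$ has maximal rank, and let the matrix $\AA'(\xi)$ consist of a maximal set of rows which are independent at this point. Put $Q:=\det(\AA'\AA'^T)$. This is a non-zero homogeneous polynomial of some degree $\ell\geq1$. Where $Q\neq0$, we have $\ker\AA=\ker\AA'$ and therefore $\Pi=\mathrm{Id}-\AA'^T(\AA'\AA'^T)^{-1}\AA'$. By Cramer's rule there is a homogeneous polynomial $\BB:\R^d\to I_\A^\perp$ of degree $\ell$ with $\BB=Q\,\Pi a$ on $\{Q\neq0\}$. It satisfies
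\begin{align}\label{eq:PQ}
\AA\BB=0,\qquad P:=|\BB-Qa|^2-m_0Q^2=(m-m_0)Q^2 .
\end{align}
The polynomial $P$ is non-negative and homogeneous of degree $2\ell$. It is zero exactly in case (iii) of Theorem \ref{thm:main}.

For a polynomial $R$ let $\|R\|_{\nu,h}:=\max_{|\zeta|\leq1}|R(\nu+h\zeta)|$, and define
\begin{align}\label{eq:tildeomega}
\tilde\omega(h)^2:=\min_{|\nu|=1}\frac{\|P\|_{\nu,h}}{\|Q\|_{\nu,h}^2},\qquad h\in(0,1].
\end{align}

\begin{lem}\label{lem:gamma}
\begin{itemize}
\item[(a)] If $P\neq0$, there is a rational $\gamma>0$ such that $\omega(h)\sim\tilde\omega(h)\sim h^\gamma$ on $(0,1]$.
\item[(b)] Let $\gamma$ be as in (a) if $P\neq0$, and let $\gamma>0$ be arbitrary if $P=0$. Then there are unit vectors $\nu_h$, numbers $c_h>0$ and $\kappa_0>0$, and a homogeneous polynomial $Q_0\neq0$ of degree $\ell$ in $(\zeta,\tau)\in\R^d\times\R$ such that, as $h\to0$,
\begin{align}
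Q_h(\zeta,\tau)&:=c_h^{-1}Q(\tau\nu_h+h\zeta)=Q_0(\zeta,\tau)+O(h^{\kappa_0}),\label{eq:Qh}\\
P(\tau\nu_h+h\zeta)&\lesssim h^{2\gamma}c_h^2\,|(\zeta,\tau)|^{2\ell}.\label{eq:Ph}
\end{align}
\end{itemize}
\end{lem}

\begin{proof}
(a) The function $\tilde\omega$ is positive, continuous and semialgebraic. By (SA), $\tilde\omega(h)\sim h^\gamma$ for some $\gamma\in\mathbb Q$. By \eqref{eq:PQ} we have $\tilde\omega\leq\omega$. Since $m$ is continuous on the open set $\{Q\neq0\}$, which has full measure, $\omega(h)\to0$ as $h\to0$. Thus $\gamma>0$.

For the remaining inequality let $h\leq\frac12$ and let $\nu$ be optimal in \eqref{eq:tildeomega}. Pick $\xi\in\overline{B_h(\nu)}$ with $|Q(\xi)|=\|Q\|_{\nu,h}$. All norms on the polynomials of degree at most $2\ell$ are equivalent, so on $B_{2h}(\nu)$ we have $h|\nabla Q|\lesssim\|Q\|_{\nu,h}$ and $P\lesssim\|P\|_{\nu,h}$. Hence there is $c>0$ such that $|Q|\geq\frac12\|Q\|_{\nu,h}$ and $m-m_0\lesssim\tilde\omega(h)^2$ on $B_{ch}(\xi)$. As $m$ is zero-homogeneous, we infer $\omega(ch/2)\lesssim\tilde\omega(h)$. Since $\omega$ is bounded, this proves (a).

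(b) If $P=0$, take $c_h=1$ and a fixed $\nu_h=\nu$ with $Q(\nu)\neq0$. Otherwise, let $h\mapsto\nu_h$ be a semialgebraic selection of minimizers in \eqref{eq:tildeomega} and let $c_h:=\|Q\|_{\nu_h,h}$. On the homogeneous polynomials $R(\zeta,\tau)$ of a given degree, $\max_{|\zeta|\leq1}|R(\zeta,1)|$ is a norm. This yields \eqref{eq:Ph}. Moreover, $Q_h$ has norm one, so its coefficients are bounded semialgebraic functions of $h$. By (SA) they converge, and they do so at the rate of a positive power of $h$. The limit $Q_0$ again has norm one.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{thm:main}}
Let $w,f$ be as in \eqref{eq:excess}.

\emph{Case (ii).} For $h\in(0,1)$ and a small constant $c>0$ consider
\[
\Sigma:=\{\xi:\ |\xi|\geq h^{-1}\}\cup\{\xi:\ m(\xi)-m_0\geq ch^{2\gamma}\}.
\]
We claim that $\Sigma$ contains at least half of each ball $B_1(\xi)$ with $|\xi|\geq1$. This is clear if $|\xi|\geq2h^{-1}$. Otherwise, by (R), we have $P\gtrsim\sup_{B_1(\xi)}P$ on half of the ball. By homogeneity and Lemma \ref{lem:gamma}(a), almost everywhere on this half
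\[
m-m_0\gtrsim\frac{\sup_{B_1(\xi)}P}{\sup_{B_1(\xi)}Q^2}\geq\tilde\omega(|\xi|^{-1})^2\gtrsim h^{2\gamma},
\]
which proves the claim. Every ball of radius two contains such a unit ball. Hence (LS) applies with a constant independent of $h$.

The high frequencies are controlled in the usual way:
\[
\int_{|\xi|\geq h^{-1}}|\hat f|^2d\xi\lesssim h^{-d}\int_{|y|<h}\|f(\cdot+y)-f\|_{L^2}^2\,dy\lesssim h\Big(\int_\Omega|\nabla f|+\Per(\Omega)\Big).
\]
Together with (LS) and \eqref{eq:mult}, this gives
\[
\min\{\lambda,1-\lambda\}^2|\Omega|\leq\|f\|_{L^2}^2\lesssim h^{-2\gamma}\E(w,f)+h\int_\Omega|\nabla f|+h\Per(\Omega).
\]
We choose $h=\epsilon^{1/(2\gamma+1)}$. For small $\epsilon$ the last term can be absorbed. Multiplying by $h^{2\gamma}$ yields the lower bound.

\emph{Case (iii).} Let $\bar f$ be the average of $f$ over $\Omega$. Since $\int w\,dx=0$,
\[
\E(w,f)=\E(w,f-\bar f\,\mathbf 1_\Omega)+(|a|^2-m_0)|\Omega|\bar f^{\,2}\gtrsim\bar f^{\,2}.
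\]
By Poincar\'e's inequality, $\min\{\lambda,1-\lambda\}\leq|\bar f|+C\int_\Omega|\nabla f|$. So $\E(w,f)\gtrsim1$ or $\int_\Omega|\nabla f|\gtrsim1$, and therefore $E(\epsilon)-E_*\gtrsim\epsilon$.\qed

\section{The Upper Bound Construction}\label{sec:upper}

\subsection{A two-scale cell problem and the proof of the upper bounds}
We describe the microstructure by a slow variable $x$ and a fast variable $\sigma\in\T$, which stands for $\nu_h\cdot x/h$. The core of the construction is the following statement, in which the operator $\A(D)$ no longer appears.

\begin{prop}\label{prop:cell}
Let $\lambda\in(0,1)$, $\ell\geq1$ and $\Gamma,\kappa_0>0$. Let $Q_h=Q_0+O(h^{\kappa_0})$ be real homogeneous polynomials of degree $\ell$ on $\R^d\times\R$ with $Q_0\neq0$. Then there are an open parallelepiped $Y\subset\R^d$ and constants $C>0$, $h_0\in(0,1)$ with the following property. For each $h\in(0,h_0)$ there are $f\in BV(Y\times\T;\{-\lambda,1-\lambda\})$ and a compactly supported $\Phi\in H^\ell(Y\times\T)$ such that
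\begin{align*}
\|Q_h(\nabla)\Phi-f\|_{L^2}^2\leq Ch^\Gamma,\qquad\|\nabla^\ell\Phi\|_{L^2}\leq C,\qquad\int_{Y\times\T}\big(|\p_\sigma f|+h|\nabla_xf|\big)\leq C.
\end{align*}
Here $\nabla=(\nabla_x,\p_\sigma)$.
\end{prop}

Before proving it, we show how it implies the upper bounds.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
Let $\gamma,\nu_h,c_h,Q_h$ be as in Lemma \ref{lem:gamma}(b). We apply Proposition \ref{prop:cell} with $\Gamma=2\gamma$.

\emph{Step 1: Construction in $Y$.} For $t\in\T$ and $x\in Y$ let
\[
\varphi_t(x):=h^\ell c_h^{-1}\Phi\big(x,t+\tfrac{\nu_h\cdot x}{h}\big),\qquad f_t(x):=f\big(x,t+\tfrac{\nu_h\cdot x}{h}\big),
\]
both extended by zero. For almost every $t$ we have $\varphi_t\in H^\ell(\R^d)$. We put $w_t:=\BB(\nabla)\varphi_t$ and $g_t:=Q(\nabla)\varphi_t$. By \eqref{eq:PQ}, $w_t\in\mathcal W(Y)$ and $\E(w_t,g_t)=\int P|\hat\varphi_t|^2d\xi$.

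Write $\Phi=\sum_{j\in\Z}\Phi^{(j)}(x)e^{2\pi \mathrm{i} j\sigma}$. Parseval's identity in $t$ and \eqref{eq:Ph} give
\[
\int_\T\E(w_t,g_t)\,dt=c_h^{-2}\sum_{j\in\Z}\int_{\R^d}P(2\pi j\nu_h+h\zeta)\,|\widehat{\Phi^{(j)}}(\zeta)|^2d\zeta\lesssim h^{2\gamma}\|\nabla^\ell\Phi\|_{L^2}^2\lesssim h^{2\gamma}.
\]
By \eqref{eq:Qh} we have $g_t(x)=(Q_h(\nabla)\Phi)(x,t+\nu_h\cdot x/h)$. Therefore, by Fubini's theorem and slicing,
\[
\int_\T\|f_t-g_t\|_{L^2}^2dt\lesssim h^{2\gamma},\qquad\int_\T\int_Y|\nabla f_t|\,dt\leq\int_{Y\times\T}\big(|\nabla_xf|+h^{-1}|\p_\sigma f|\big)\lesssim h^{-1}.
\]
As $\E$ is a non-negative quadratic form, $\E(w_t,f_t)\leq2\E(w_t,g_t)+2|a|^2\|f_t-g_t\|_{L^2}^2$. Hence, for every $h<h_0$ there is a $t$ with
\begin{align}\label{eq:cellenergy}
\E(w_t,f_t)\lesssim h^{2\gamma},\qquad\int_Y|\nabla f_t|\lesssim h^{-1}.
\end{align}

\emph{Step 2: Construction in $\Omega$.} We tile $\R^d$ by translates of $Y$ and refine this tiling dyadically. In generation $i\geq0$ we select the cells which lie in $\Omega$ and are not contained in a previously selected cell. Since $\Omega$ is Lipschitz, there are $\lesssim2^{i(d-1)}$ of them, and the generations before $i$ cover $\Omega$ up to a set of measure $\lesssim2^{-i}$.

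Let $h<h_0$ and $h_i:=2^{i/(4\gamma)}h$. As long as $h_i<h_0$, we fill each cell of generation $i$ with a rescaled copy of the pair from \eqref{eq:cellenergy} with the parameter $h_i$. On the rest of $\Omega$, which has measure $\lesssim h^{4\gamma}$, we put $w=0$ and $f=-\lambda$. The resulting field $w$ is a finite sum of $\A$-free fields and belongs to $\mathcal W(\Omega)$. Counting also the boundaries of the cells, we obtain
\[
\E(w,f)\lesssim\sum_i2^{-i}h_i^{2\gamma}+h^{4\gamma}\lesssim h^{2\gamma},\qquad\int_\Omega|\nabla f|\lesssim\sum_{i:\,h_i<h_0}(h_i^{-1}+1)\lesssim h^{-1}.
\]
With $h=\epsilon^{1/(2\gamma+1)}$, \eqref{eq:excess} gives $E(\epsilon)-E_*\lesssim\epsilon^{2\gamma/(2\gamma+1)}$. This proves the upper bound in case (ii). It also proves it in case (iii), where $\gamma$ is arbitrary.
\end{proof}

The remainder of this section contains the proof of Proposition \ref{prop:cell}.

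\subsection{Set-up: layers, tilt and branching profile}\label{sec:setup}

Write
\[
Q_0(\zeta,\tau)=\sum_{i=0}^{\ell_0}q_i(\zeta)\tau^{\ell-i},\qquad q_i\text{ homogeneous of degree }i,\quad q:=q_{\ell_0}\neq0 .
\]
Choose a basis of $\R^d$ whose elements are all close to a fixed non-zero vector at which $q$ does not vanish. After the corresponding linear change of the variable $x$, we may assume that
\begin{align}\label{eq:orthant}
q(\zeta)\neq0\quad\text{for all }\zeta\in[0,\infty)^d\setminus\{0\}.
\end{align}
In these coordinates we take $Y=(0,1)^d$.

\subsubsection{Parameters}
Fix $\kappa>0$ with $4\kappa\ell<1$ and $2\kappa\ell\Gamma<\min\{\kappa_0,1\}$. Generation $j$ of the pattern will have the period $2^{-j}$ in $\sigma$. Its distance $\delta_j$ from $\p Y$, its tilt $T_j$ and its rescaled frequency $M_j$ are
\[
\delta_j:=2^{-\frac{j}{1-\kappa}},\qquad T_j:=\delta_j^{-2\kappa},\qquad M_j:=2^jT_j\delta_j=\delta_j^{-\kappa}.
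\]
We note that
\begin{align}\label{eq:scales}
2^j\delta_j=\delta_j^\kappa,\qquad\delta_j\leq T_j\delta_j\leq\delta_j^{1/2}.
\end{align}
We use the generations $j_0\leq j\leq j_1$. Here $j_0$ is a large integer which does not depend on $h$, and $j_1$ is the smallest integer with $\delta_{j_1}\leq h^\Gamma$. Until the last step of Section \ref{sec:conclusion}, \emph{implicit constants are independent of $h$, $j$ and $j_0$}. We first choose $j_0$ large and then $h_0$ small. Since $T_{j_1}\lesssim h^{-2\kappa\Gamma}$, we can choose $h_0$ such that for $h<h_0$
\begin{align}\label{eq:h0}
j_1\geq3j_0,\qquad hT_{j_1}\leq1,\qquad h^{\kappa_0}T_{j_1}^\ell\leq T_{j_0}^{-1}.
\end{align}

For functions of $(x,\sigma)$ we denote by $\|\cdot\|_{j,i}$ the $C^i$ norm in the \emph{rescaled coordinates}
\[
\tilde x:=x/\delta_j,\qquad\tilde\sigma:=\sigma/(T_j\delta_j).
\]

\subsubsection{Layers}
For $x\in Y$ let
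\[
z(x):=(1-\kappa)\log_2\sum_{i=1}^d\frac1{x_i(1-x_i)}.
\]
The sublevel sets of $z$ are convex. On $\{|z-j|\leq2\}$ we have $\dist(x,\p Y)\sim\delta_j$ and $|\p^\alpha z|\lesssim\delta_j^{-|\alpha|}$ for $\alpha\neq0$. We define
\[
Y_{j_0}:=\{z<j_0+\tfrac32\},\qquad Y_j:=\{j<z<j+\tfrac32\}\ \ (j>j_0),\qquad Z_j:=\{j+\tfrac12<z<j+1\}.
\]
Only consecutive sets $Y_j$ overlap, and $Z_j\subset Y_j$ meets none of the overlaps. For $j>j_0$ we have $|Y_j|\lesssim\delta_j$.

Let $\eta:\R\to[0,1]$ be smooth, equal to one near $(-\infty,0]$ and equal to zero near $[\frac12,\infty)$. We set
\[
\psi_{j_0}:=\eta(z-j_0-1),\qquad\psi_j:=\eta(z-j-1)-\eta(z-j)\ \ (j>j_0),\qquad\eta_j:=\eta(z-j-\tfrac12).
\]
Then $\psi_j\in C_c^\infty(Y_j)$, $\psi_j=1$ on $Z_j$, and $\sum_{j=j_0}^{j_1}\psi_j=\eta(z-j_1-1)$. The function $\eta_j$ passes from one to zero within a compact subset of $Z_j$. For each $i$ we have $\|\psi_j\|_{j,i}+\|\eta_j\|_{j,i}\lesssim1$.

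\subsubsection{Tilt}
We define
\[
U(x):=\sum_{i=1}^d\int_{1/2}^{x_i}\Big(T_{j_0}+\big(s(1-s)\big)^{-2\kappa}\Big)ds.
\]
On $Y_j$ this function satisfies
\begin{align}\label{eq:U}
\nabla U\in[0,\infty)^d,\qquad|\nabla U|\sim T_j,\qquad\|T_j^{-1}\nabla U\|_{j,i}\lesssim1\quad\text{for each }i.
\end{align}

\subsubsection{Branching profile}
For $\theta\in(0,1)$ and $t\in[0,\frac12]$ let $H(\cdot\,;\theta,t):\T\to\{0,1\}$ be the indicator function of
\[
[0,\theta(1-t))\ \cup\ [1-t,\,1-t+\theta t).
\]
Its volume fraction is $\theta$. As $t$ runs from $0$ to $\frac12$, the period is halved:
\begin{align}\label{eq:double}
H(s;\theta,\tfrac12)=H(2s;\theta,0).
\end{align}
Let $b:\T\to\R$ be the sawtooth function, $b(s)=\frac12-s$ for $s\in[0,1)$. For $\beta\in[0,1)$, the indicator function of $[0,\beta)\subset\T$ equals $\beta+b(s)-b(s-\beta)$. Hence
\begin{align}\label{eq:saw}
H(s;\theta,t)=\theta+b(s)-b\big(s-\theta(1-t)\big)+b(s+t)-b(s+t-\theta t).
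\end{align}
We put $b_0:=b$ and let $b_{i+1}$ be the periodic primitive of $b_i$ with average zero. Thus $b_i\in W^{i,\infty}(\T)$.

\subsection{Two auxiliary results}
The first lemma inverts a differential operator on a sawtooth function with a non-characteristic phase.

\begin{lem}[Geometric optics]\label{lem:wkb}
Let $p\in\N$ and $M,C_0\geq1$. Let $R$ be a real homogeneous polynomial of degree $\ell$ on $\R^{d+1}$ with coefficients bounded by $C_0$. Let $V$ be an open subset of $\R^d\times(\R/c\Z)$ for some $c>0$. Assume that $\psi\in C_c^\infty(V)$ and $S\in C^\infty(V;\T)$ satisfy
\[
\|\psi\|_{C^{2p+\ell}}+\|M^{-1}\nabla S\|_{C^{2p+\ell}}\leq C_0,\qquad|R(M^{-1}\nabla S)|\geq C_0^{-1}\ \text{ in }V.
\]
Then there are $\Phi\in W^{\ell,\infty}$ and $r\in W^{p,\infty}$, supported in $\supp\psi$, such that
\[
\psi\,b(S)=R(\nabla)\Phi+r,\qquad\|\nabla^\ell\Phi\|_{L^\infty}\leq C,\qquad\|\nabla^ir\|_{L^\infty}\leq CM^{i-p}\quad(0\leq i\leq p).
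\]
The constant $C$ only depends on $d,\ell,p,C_0$.
\end{lem}

\begin{proof}
We call $M^{-i}\phi\,b_i(S)$, with $\phi$ smooth, a term of index $i$. Given such a term, let $\phi':=\phi/R(M^{-1}\nabla S)$. By the product and chain rules,
\[
R(\nabla)\big[M^{-i-\ell}\phi'\,b_{i+\ell}(S)\big]=M^{-i}\phi\,b_i(S)+\sum_{l=1}^\ell M^{-i-l}\phi_l\,b_{i+l}(S).
\]
Here $\phi_l$ is a polynomial in the derivatives of order at most $l$ of $\phi'$ and $M^{-1}\nabla S$, and it is linear in $\phi'$. Thus, by adding the expression in brackets to $\Phi$, we can trade a term of index $i$ for terms of the indices $i+1,\dots,i+\ell$.

We start from $\psi\,b(S)$, which has index zero, and do this successively for $i=0,\dots,p-1$. The remainder $r$ is a sum of terms with indices between $p$ and $p+\ell-1$. The amplitude of a term of index $i$ is supported in $\supp\psi$ and involves at most $i$ derivatives of $\psi$ and $M^{-1}\nabla S$. Each derivative which falls on $b_i(S)$ costs a factor $M$. This gives the bounds.
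\end{proof}

The second lemma is a uniform version of the local solvability theorem of Malgrange and Ehrenpreis. The argument by small divisors is the one of Dadok and Taylor \cite{DT81}.

\begin{lem}[Transport of errors]\label{lem:solve}
Let $K:=\ell(d+3)+d+2$. For small $h$ and every mean free $g\in C_c^\infty(Y\times\T)$ there is a mean free $v\in C^\infty(Y\times\T)$ with
\[
Q_h(\nabla)v=g\ \text{ in }Y\times\T,\qquad\|v\|_{C^i}\leq C_i\|g\|_{C^{i+K}}\ \text{ for all }i\geq0.
\]
The constants $C_i$ do not depend on $h$.
\end{lem}

\begin{proof}
For $l=(l',l'')\in\Z^d\times(\Z\setminus\{0\})$ let $R_l(\zeta):=Q_h(\zeta+2\pi l',2\pi l'')$. For small $h$ we have $\max_{|\zeta|\leq1}|Q_h(\zeta,1)|\gtrsim1$. By homogeneity, $|R_l|\gtrsim1$ at some point of modulus $\lesssim|l|$. Since $R_l$ has degree at most $\ell$, it follows that $\sup_Y|R_l|\gtrsim|l|^{-\ell}$. By (R),
\[
|\{\zeta\in Y:|R_l(\zeta)|\leq c|l|^{-\ell(d+3)}\}|\lesssim c^{1/\ell}|l|^{-d-2}.
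\]
For a small $c>0$ the sum of these measures over $l$ is less than one. So there is $\zeta_0\in Y$, depending on $h$, with $|R_l(\zeta_0)|\geq c|l|^{-\ell(d+3)}$ for all $l$.

We expand $e^{-\mathrm i\zeta_0\cdot x}g$ in a Fourier series on $Y\times\T$, with coefficients $g_l$. These vanish if $l''=0$, and $|g_l|\lesssim|l|^{-i-K}\|g\|_{C^{i+K}}$. The real part of
\[
\sum_{l}\frac{g_l}{\mathrm i^\ell R_l(\zeta_0)}\,e^{\mathrm i(\zeta_0+2\pi l')\cdot x+2\pi\mathrm il''\sigma}
\]
then has the required properties.
\end{proof}

\subsection{The construction in one layer}
We fix the following numbers of derivatives, none of which depends on $j_0$:
\[
N:=3(K+\ell+2),\qquad p:=N+\lceil2N/\kappa\rceil,\qquad N_1:=2p+\ell+1,\qquad N_2:=2N_1+2.
\]
The next lemma shows that a layer can absorb a given small function $e$. It is essential that the bound for the new error $r_j$ does not depend on $e$.

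\begin{lem}\label{lem:layer}
Let $j_0$ be large, $h<h_0$ and $j_0\leq j\leq j_1$. Let $e\in C_c^\infty(Z_j\times\T)$ be mean free with $\|e\|_{j,N_2}\leq\delta_j$. Then there are a function $f_j:Y_j\times\T\to\{-\lambda,1-\lambda\}$ and mean free functions $\Phi_j\in W^{\ell,\infty}$, $r_j\in W^{N,\infty}$ with compact support in $Y_j\times\T$ such that
\begin{gather}
\psi_jf_j=e+Q_h(\nabla)\Phi_j+r_j,\label{eq:layer}\\
\|\nabla^\ell\Phi_j\|_{L^\infty}\lesssim T_j^\ell,\qquad\|r_j\|_{W^{N,\infty}}\lesssim\delta_j^N,\qquad\int_{Y_j\times\T}\big(|\p_\sigma f_j|+h|\nabla_xf_j|\big)\lesssim2^j|Y_j|.\label{eq:layerbounds}
\end{gather}
Moreover, in $Y_j\times\T$,
\begin{align}\label{eq:match}
f_j+\lambda=\begin{cases}H\big(2^j(\sigma+U);\lambda,0\big)&\text{where }z\leq j+\frac12,\\ H\big(2^{j+1}(\sigma+U);\lambda,0\big)&\text{where }z\geq j+1.\end{cases}
\end{align}
\end{lem}

\begin{proof}
We drop the index $j$ from $\delta,T,M$, and we write $\tilde\nabla$ for the gradient in the rescaled coordinates. Note that $M$ is large if $j_0$ is large.

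\emph{Step 1: The pattern.} For a parameter $\mu$ with $|\mu|\leq\frac14\min\{\lambda,1-\lambda\}$ we put
\[
\theta:=\lambda+e(x,\sigma)+\mu\in(0,1),\qquad t:=\tfrac12\big(1-\eta_j(x)\big).
\]
On $Y_j\times\T$ we define the $\T$-valued phases
\[
S_0:=2^j(\sigma+U),\quad S_1:=S_0-\theta(1-t),\quad S_2:=S_0+t,\quad S_3:=S_0+t-\theta t .
\]
By \eqref{eq:saw},
\begin{align}\label{eq:fj}
f_j:=H(S_0;\theta,t)-\lambda=e+\mu+\sum_{\iota=0}^3(-1)^\iota\,b(S_\iota).
\end{align}
The phases satisfy
\begin{align}\label{eq:phase}
M^{-1}\tilde\nabla S_\iota=(T^{-1}\nabla U,1)+O(M^{-1}).
\end{align}
The bound for the error term also holds for its derivatives in $(\tilde x,\tilde\sigma,\mu)$ of order less than $N_2$.

\emph{Step 2: Choice of $\mu$.} We choose $\mu=\mu(x)$ such that $f_j$ is mean free. By \eqref{eq:fj} this means
\[
\mu+G(x,\mu)=0,\qquad G(x,\mu):=\sum_{\iota=0}^3(-1)^\iota\langle b(S_\iota)\rangle .
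\]
By \eqref{eq:phase} we have $\p_{\tilde\sigma}S_\iota\sim M$. Let $L_\iota\phi:=-\p_{\tilde\sigma}(\phi/\p_{\tilde\sigma}S_\iota)$. Integration by parts gives
\[
\langle b(S_\iota)\rangle=\big\langle b_i(S_\iota)\,L_\iota^i1\big\rangle\quad\text{for every }i\in\N .
\]
In particular, $G$ is smooth. Take $i=N_1+1$. Then $L_\iota^i1$ and its derivatives up to the order $N_1$ are $O(M^{-N_1-1})$, while each derivative of $b_i(S_\iota)$ costs at most a factor $CM$. Hence $G$ and its derivatives in $(\tilde x,\mu)$ up to the order $N_1$ are $O(M^{-1})$.

For large $j_0$, the contraction principle and the implicit function theorem yield a unique solution $\mu(x)$. It is smooth, and differentiating the equation shows that $\|\mu\|_{j,N_1}\lesssim M^{-1}$. If $e(x,\cdot)=0$, then $G(x,\cdot)=0$ and so $\mu(x)=0$. Thus $\mu\in C_c^\infty(Z_j)$. From now on we insert this function $\mu$. Then \eqref{eq:phase} remains true, with derivatives up to the order $N_1-1=2p+\ell$.

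Outside $Z_j$ we have $\theta=\lambda$ and $t\in\{0,\frac12\}$, so \eqref{eq:match} follows from \eqref{eq:double}. Furthermore, $f_j$ only jumps on the sets $\{S_\iota=0\}$. By \eqref{eq:phase}, each of them consists of $2^j$ graphs $\sigma=\sigma(x)$ over $Y_j$, with slopes $\lesssim T$. Since $hT\leq1$, this proves the last bound in \eqref{eq:layerbounds}.

\emph{Step 3: Inversion of $Q_h(\nabla)$.} Let $R(\zeta,\tau):=T^{-\ell_0}Q_h(T\zeta,\tau)$. By homogeneity,
\[
Q_h(\nabla)=(T\delta)^{-\ell}\,T^{\ell_0}R(\tilde\nabla).
\]
By \eqref{eq:h0},
\[
R(\zeta,\tau)=q(\zeta)\tau^{\ell-\ell_0}+O\big(T^{-1}+h^{\kappa_0}T^\ell\big)=q(\zeta)\tau^{\ell-\ell_0}+O(T_{j_0}^{-1}).
\]
Here the tilt enters: by \eqref{eq:orthant}, \eqref{eq:U} and \eqref{eq:phase} we have $|R(M^{-1}\tilde\nabla S_\iota)|\gtrsim1$ if $j_0$ is large. We can therefore apply Lemma \ref{lem:wkb} in the rescaled coordinates to the four functions $\psi_jb(S_\iota)$. We add the results with their signs and multiply the potential by $(T\delta)^\ell T^{-\ell_0}$. As $\psi_j=1$ on $Z_j$, \eqref{eq:fj} turns into
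\[
\psi_jf_j=e+\mu+Q_h(\nabla)\Phi'+r'.
\]
A derivative in $(x,\sigma)$ costs at most $\delta^{-1}$ times a rescaled one. By the choice of $p$,
\[
\|\nabla^\ell\Phi'\|_{L^\infty}\lesssim T^\ell,\qquad\|r'\|_{W^{N,\infty}}\lesssim\delta^{-N}M^{N-p}\leq\delta^N .
\]
Finally, we subtract from this identity its average in $\sigma$. Since $\psi_jf_j$ and $e$ are mean free and $\mu$ does not depend on $\sigma$, we obtain \eqref{eq:layer} with $\Phi_j:=\Phi'-\langle\Phi'\rangle$ and $r_j:=r'-\langle r'\rangle$.
\end{proof}

\subsection{Combining the layers: Proof of Proposition \ref{prop:cell}}\label{sec:conclusion}
We construct the layers inductively, from the inside to the outside. The error of layer $i$ is passed on to the layers $j\geq3i$.

\emph{Step 1: Smoothing.} Let $\rho\in C_c^\infty(\R^{d+1})$ have integral one and vanishing moments of the orders $1,\dots,N-1$. Let $\rho_j$ be the associated mollifier at the scale $\delta_j^{1/2}$.

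Let $j_0\leq j\leq j_1$ and suppose that $r_i$ has been obtained from Lemma \ref{lem:layer} for all $j_0\leq i<j$. We set
\[
r^{(j)}:=\sum_{j_0\leq i\leq j/3}r_i,\qquad g_j:=\rho_j*r^{(j)}-\rho_{j-1}*r^{(j-1)},
\]
where empty sums are zero. By \eqref{eq:layerbounds},
\[
\|r^{(j)}\|_{W^{N,\infty}}\lesssim1,\qquad\|r^{(j)}-r^{(j-1)}\|_{L^\infty}\lesssim\delta_j^{N/3}.
\]
We split $g_j=(\rho_j-\rho_{j-1})*r^{(j-1)}+\rho_j*(r^{(j)}-r^{(j-1)})$. The kernel $\rho_j-\rho_{j-1}$ and all its derivatives annihilate polynomials of degree less than $N$. Taylor's formula thus gives
\begin{align}\label{eq:gj}
\|g_j\|_{C^i}\leq C_i\,\delta_j^{\frac N3-\frac i2}\qquad\text{for all }i\geq0 .
\end{align}
The function $g_j$ is mean free. The support of $r^{(j)}$ has a distance $\gtrsim\delta_j^{1/3}$ from $\p Y\times\T$. For large $j_0$ this is much larger than $\delta_j^{1/2}$. Hence $g_j\in C_c^\infty(Y\times\T)$, and $\eta_j=1$ on its support.

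\emph{Step 2: Transport to layer $j$.} Let $v_j$ be the solution of $Q_h(\nabla)v_j=g_j$ from Lemma \ref{lem:solve}. We define
\begin{align}\label{eq:ej}
e_j:=Q_h(\nabla)(\eta_jv_j)-g_j=Q_h(\nabla)(\eta_jv_j)-\eta_jQ_h(\nabla)v_j .
\end{align}
This function is mean free. It is supported where $\nabla\eta_j$ is, so $e_j\in C_c^\infty(Z_j\times\T)$. By \eqref{eq:gj}, $\|v_j\|_{C^i}\lesssim\delta_j^{N/3-(i+K)/2}$. By \eqref{eq:scales}, rescaled derivatives of $v_j$ and of $\eta_j$ only cost constant factors. Consequently,
\begin{align}\label{eq:ejbound}
\|e_j\|_{j,N_2}+\|\nabla^\ell(\eta_jv_j)\|_{L^\infty}\lesssim\delta_j^{\frac N3-\frac K2-\ell}\leq\delta_j^2 .
\end{align}
The implicit constant only involves those of \eqref{eq:layerbounds} and Lemma \ref{lem:solve}, so it does not grow along the induction. For large $j_0$ we therefore have $\|e_j\|_{j,N_2}\leq\delta_j$. We apply Lemma \ref{lem:layer} with $e=e_j$ and obtain $f_j,\Phi_j,r_j$. This completes the induction.

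\emph{Step 3: Conclusion.} We now fix $j_0$ and allow constants to depend on it. By \eqref{eq:match}, $f_j=f_{j+1}$ on $(Y_j\cap Y_{j+1})\times\T$. So we can define
\[
f:=\begin{cases}f_j&\text{in }Y_j\times\T,\ j_0\leq j\leq j_1,\\-\lambda&\text{where }z\geq j_1+\frac32,\end{cases}\qquad\qquad\Phi:=\sum_{j=j_0}^{j_1}\big(\Phi_j+\eta_jv_j\big).
\]
The function $\Phi$ has compact support in $Y\times\T$. We sum \eqref{eq:layer} over $j$ and use \eqref{eq:ej}. The sum of the $g_j$ telescopes, and we get
\[
\eta(z-j_1-1)\,f-Q_h(\nabla)\Phi=\big(r^{(j_1)}-\rho_{j_1}*r^{(j_1)}\big)+\sum_{j_1/3<j\leq j_1}r_j .
\]
The right hand side is $O(\delta_{j_1}^{N/3})$ uniformly. The factor in front of $f$ equals one outside a set of measure $\lesssim\delta_{j_1}$. Thus
\[
\|Q_h(\nabla)\Phi-f\|_{L^2}^2\lesssim\delta_{j_1}\leq h^\Gamma.
\]
Next, \eqref{eq:layerbounds}, \eqref{eq:ejbound} and $4\kappa\ell<1$ imply
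\[
\|\nabla^\ell\Phi\|_{L^2}\lesssim\sum_j\big(\delta_j^{\frac12-2\kappa\ell}+\delta_j^2\big)\lesssim1 .
\]
Finally, the surface $\{z=j_1+\frac32\}$ bounds a convex subset of $Y$ and so has area at most $2d$. By \eqref{eq:layerbounds} and \eqref{eq:scales},
\[
\int_{Y\times\T}\big(|\p_\sigma f|+h|\nabla_xf|\big)\lesssim1+\sum_j2^j\delta_j=1+\sum_j\delta_j^\kappa\lesssim1 .
\]
This proves Proposition \ref{prop:cell} and completes the proof of Theorem \ref{thm:main}.\qed

\section{Computation of the Exponents}\label{sec:exponents}

\subsection{Proof of Theorem \ref{thm:exponents}}
We begin with an observation on the data \eqref{eq:compatible}. For these, $\AA(\xi)a=\AA(\xi)(A-B)$ is a non-zero polynomial, so $m>0$ almost everywhere. Moreover,
\[
W(\theta)=(\theta-\lambda)^2|a|^2+m_0\theta(1-\theta).
\]
If $m_0>0$, then $E_*>0$ and $E(\epsilon)\sim1$. If $m_0=0$, then $E_*=0$ and Theorem \ref{thm:main}(ii) gives $E(\epsilon)\sim\epsilon^{2\gamma/(2\gamma+1)}$.

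\emph{Proof of (i).} If the rank is constant, $\Pi$ and $m$ are real analytic on $\R^d\setminus\{0\}$. If $d=2$, then $m(\cdot,1)$ and $m(1,\cdot)$ agree almost everywhere with bounded rational functions of one variable, and these have no real poles. This proves the first claim.

Let the analytic function $m-m_0\geq0$ be non-constant. Its zeros have finite and even multiplicities. By compactness of the sphere there is a largest one, say $2L$. Centering the ball in \eqref{eq:omega} at such a zero gives $\omega(h)^2\lesssim h^{2L}$. On the other hand, again by compactness, the Taylor polynomials of degree $2L$ of $m-m_0$ at the points of the sphere are bounded away from zero in norm. Hence $\omega(h)^2\geq ch^{2L}-Ch^{2L+1}$ for small $h$. So $\gamma=L$.

\emph{Proof of (ii).} On the sphere, the non-zero singular values of $\AA(\xi)$ are bounded from above and below. Thus $m(\xi)\sim|\xi|^{-2k}|\AA(\xi)(A-B)|^2$. In particular $m_0=0$, and the claim follows from (i).

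\emph{Proof of (iii).} Let $m_0=0$. For any operator we have $m(\xi)\gtrsim|\xi|^{-2k}|\AA(\xi)a|^2$. Some derivative of order $k$ of $\AA(\xi)a$ is a non-zero constant, so $\sup_{B_h(\nu)}|\AA(\xi)a|\gtrsim h^k$ uniformly in $\nu$. Hence $\gamma\leq k$, which proves the first claim.

For the converse, let $p,q\geq0$ be integers with $p+q\geq2$. For fields $u=(u_0,v_{-q},\dots,v_p,u_1)$ consider the system
\[
\p_3^kv_0=\p_2^ku_0,\qquad\p_3^kv_{i+1}=\p_1^kv_i\quad(-q\leq i<p),\qquad\p_2^ku_1=\p_3^kv_p .
\]
Here $I_\A=\{0\}$. Let $A-B=(1,0,\dots,0)$. This vector lies in $\ker\AA(\xi)$ whenever $\xi_2=0$, so \eqref{eq:compatible} holds with $F=F_\lambda$.

Let $\xi_1\xi_2\xi_3\neq0$ and put $s:=\xi_1/\xi_3$, $t:=\xi_2/\xi_3$. Then $\ker\AA(\xi)$ is spanned by the vector with $u_0=1$, $v_i=(ts^i)^k$ and $u_1=s^{kp}$. If $p=0$, it follows that $m_0\geq\frac12$, which gives $\alpha=0$. If $p\geq1$, then $m_0=0$ and
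\[
m(\xi)\sim\min\Big\{1,\ \max\big\{|s|^p,|t||s|^{-q}\big\}^{2k}\Big\}.
\]
On the ball of radius $h$ around the unit vector in the direction $(h^{1/(p+q)},0,1,0,\dots,0)$ we have $m\lesssim h^{2kp/(p+q)}$. Conversely, let $m\leq\beta^2$ almost everywhere on a ball $B_h(\nu)$, with $\beta$ small. Then $|s|\lesssim\beta^{1/(kp)}$ on this ball, and so
\[
|\xi_2|\lesssim|t|\lesssim\beta^{1/k}|s|^q\lesssim\beta^{(p+q)/(kp)}.
\]
This forces $h\lesssim\beta^{(p+q)/(kp)}$. We conclude that $\gamma=\frac{kp}{p+q}$. Every rational number in $(0,k]$ is of this form, and $\gamma\mapsto\frac{2\gamma}{2\gamma+1}$ maps these numbers onto the rational numbers in $(0,\frac{2k}{2k+1}]$.\qed

\subsection{Details on Example \ref{ex}}
(a) For $\xi_1\xi_2\xi_3\neq0$ the kernel is spanned by $(1,\xi_1/\xi_2,\xi_1/\xi_3)$. Hence
\[
m(\xi)\sim\min\big\{1,\ (1-\xi_1/\xi_2)^2+(\xi_1/\xi_3)^2\big\}.
\]
On the ball of radius $h$ around the direction $(\sqrt h,\sqrt h,1)$ we have $m\lesssim h$. If $m\leq\beta^2$ on $B_h(\nu)$ with $\beta$ small, then $|\xi_1|+|\xi_2|\lesssim\beta$ and $|\xi_1-\xi_2|\lesssim\beta^2$ on this ball, so that $h\lesssim\beta^2$. Therefore $\gamma=\frac12$.

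(b) The kernel of the symbol consists of the polynomials which vanish on $\xi^\perp$, see \cite[Section 2]{RRTT24}. In particular, the rank is constant. After a rotation it suffices to consider $\xi=(\xi',1)$ with small $\xi'$. There, $m(\xi)^{1/2}$ is comparable to the norm of the polynomial $x'\mapsto(A-B)(x',-\xi'\cdot x')$. The multiplicity of its zero at $\xi'=0$ is the multiplicity of $x_d$ as a factor of $A-B$.

(c) The symbol evaluates a pair of quadratic forms at $\xi$, so it has constant rank two. The zeros of $(\xi_1\xi_3,\xi_2^2)$ form two coordinate axes, and all of them have multiplicity one. Theorem \ref{thm:exponents}(ii) gives $E(\epsilon)\sim\epsilon^{2/3}$. Along the curve $(0,s,1)$, however, the symbol vanishes like the square of the distance to its zero set, and the exponent used in \cite{RRTT24} equals two.

\end{document}
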